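\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}

\def\eps{\varepsilon}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\LL{{\mathbb L}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\la{\lambda}
\def\as{{\alpha_*}}
\def\bs{{\beta_*}}
\def\Var{\operatorname{Var}}

\title{The serial harness above a wall: the exact speed of repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A serial harness on $\Z^d$ that is forbidden to take negative values drifts
away from level zero. We find the order of its mean height at time $n$ in every
dimension and for every symmetric integrable noise, with constants that do not
depend on the noise. This closes all the gaps in the bounds of Ferrari, Fontes,
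Niederhauser and Vachkovskaia. Under tail conditions we also find the leading
constant. In dimension one the mean height is asymptotic to a universal
multiple of the standard deviation of the free harness. In dimension two it
equals $c(\log n-\frac34\log\log n)+O(1)$, with $c$ explicit, as soon as the
noise has an exponential moment beyond a sharp threshold. The proofs express
the mean height as the value of a stopping problem for a random walk.
\end{abstract}

\section{Introduction and results}

The serial harness of Hammersley (1967) is a moving interface in which, at each
time step, every height is replaced by a local average and then randomly
perturbed. Let $\cP=\{p(j-i)\}_{i,j\in\Z^d}$ be the transition matrix of a
random walk whose step distribution $p$ has mean zero and a finite support that
generates $\Z^d$. The walk may be periodic. Write $p_k$ for its $k$-step
distribution. Let $\eps$ and $\eps_n(i)$, $n\ge1$, $i\in\Z^d$, be i.i.d.,
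symmetric, integrable and not almost surely zero. The \emph{serial harness}
$Y_n$ and the \emph{wall process} $W_n$ start from $Y_0=W_0\equiv0$ and obey
\begin{equation}\label{def}
Y_n=\cP Y_{n-1}+\eps_n,\qquad W_n=(\cP W_{n-1}+\eps_n)^+ .
\end{equation}
If $\sigma^2=\E\eps^2$ is finite, then $Y_n(0)$ has variance $\sigma^2s(n)$,
where $s(n)=\sum_{k<n}\sum_xp_k(x)^2$. Our subject is the mean height
\[
\mu_n=\E W_n(0).
\]

Let $F$ be the law of $\eps$ and $\bar F(x)=\P(\eps>x)$. Write
$F\in\cL^-_\alpha$ if $\bar F(x)\le ce^{-c'x^\alpha}$ for some $c,c'>0$ and all
$x>0$, and $F\in\cL_\alpha$ if a lower bound of the same form holds too. Two
conjugate exponents will recur:
\[
\as=1+d/2,\qquad \bs=1+2/d .
\]
Ferrari, Fontes, Niederhauser and Vachkovskaia (2004), cited below as FFNV,
proved that $\mu_n\to\infty$. Their main theorem gives the following bounds on
$\mu_n$, up to constants, for $\alpha\ge1$.
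\[
\begin{array}{lll}
&\text{lower bound}&\text{upper bound}\\[2pt]
d=1,\ F\in\cL_1^-& n^{1/4}& n^{1/4}\sqrt{\log n}\\
d=2,\ F\in\cL_\alpha&(\log n)^{\frac1\alpha\vee\frac12}&\log n\\
d\ge3,\ F\in\cL_\alpha,\ \alpha\ne\as\quad&(\log n)^{\frac1\alpha}&
 (\log n)^{\frac1\alpha\vee\frac2{d+2}}\\
d\ge3,\ F\in\cL_\as&(\log n)^{\frac2{d+2}}\qquad&
 (\log n)^{\frac2{d+2}}(\log\log n)^{\frac d{d+2}}
\end{array}
\]
The two sides agree only when $d=2$, $\alpha=1$, or $d\ge3$, $\alpha<\as$.

Our first result gives the order of $\mu_n$ without any condition on the tail.
Let
\[
Q(t)=\inf\{x\ge0:\P(|\eps|>x)\le e^{-t}\},
\]
and for $n\ge3$ put
\[
m_n=\E\max_{1\le k\le n}|\eps_k(0)|,\qquad
\sigma_n^2=\E\big[\eps^2\wedge Q(\log n)^2\big],
\]
\[
\Gamma_n=(\log n)^{\frac2{d+2}}
\Big(\int_1^{\log n}\big(Q(t)/t\big)^{1+2/d}\,dt\Big)^{\frac d{d+2}} .
\]

\begin{theo}\label{order}
There are constants $c,C>0$, depending only on $\cP$, such that
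$c\,\Theta_n\le\mu_n\le C\,\Theta_n$ for every noise and all $n\ge3$, where
\[
\Theta_n=\begin{cases}
m_n+\sigma_nn^{1/4},& d=1,\\
m_n+\Gamma_n+\sigma_n\log n,& d=2,\\
m_n+\Gamma_n,& d\ge3.
\end{cases}
\]
\end{theo}

We write $\asymp$ when a ratio stays between positive constants, and $\sim$
when it tends to one.

\begin{corol}\label{cor}
For a fixed noise the following hold as $n\to\infty$.
\begin{itemize}
\item[(i)] For $d=1$, $\mu_n\asymp n^{1/4}$ if and only if
$\bar F(x)=O(x^{-4})$.
\item[(ii)] For $d=2$, $\mu_n\asymp\log n$ if and only if $F\in\cL_1^-$.
\item[(iii)] For $d\ge3$ and $F\in\cL_\alpha$ with $0<\alpha\ne\as$,
$\mu_n\asymp(\log n)^{\frac1\alpha\vee\frac2{d+2}}$. This holds with
$\alpha=\infty$ for bounded noise.
\item[(iv)] For $d\ge3$ and $F\in\cL_\as$,
$\mu_n\asymp(\log n)^{\frac2{d+2}}(\log\log n)^{\frac d{d+2}}$.
\end{itemize}
\end{corol}

So the lower bound of FFNV is the true order in dimension one, and their upper
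bounds are the true order in all higher dimensions.

We turn to the constants. Let $\Sigma$ be the covariance matrix of $p$, and let
$\LL$ be the lattice generated by the differences of points in its support.
Since $p$ is centered, $\LL$ has a finite index $\rho$ in $\Z^d$. Set
\[
A=\frac{\rho}{(2\pi)^{d/2}\sqrt{\det\Sigma}},\qquad
V=A^{2/d}\,\frac{(d/2)^{d/2}}{(1+d/2)^{1+d/2}},\qquad
\Lambda(u)=\log\E e^{u\eps}.
\]
For $a>0$, write $F\in\cL_\alpha(a)$ if $\log\bar F(x)\sim-ax^\alpha$ as
$x\to\infty$.

\begin{theo}\label{one}
There is a universal constant $\kappa\in(0,\infty)$, defined in \eqref{kappa},
such that for $d=1$ and $\bar F(x)=o(x^{-4})$,
\[
\mu_n\sim\kappa\,\sigma\sqrt{s(n)}\sim\kappa\,\sigma\sqrt A\,(2n)^{1/4}.
\]
\end{theo}

\begin{theo}\label{two}
Let $d=2$, $v=\sigma^2A/2$ and $\la_*=\sqrt{2/v}$.
\begin{itemize}
\item[(i)] If $\E e^{\la\eps}<\infty$ for some $\la>\la_*$, then
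\[
\mu_n=\sqrt{2v}\,\Big(\log n-\frac34\log\log n\Big)+O(1).
\]
\item[(ii)] If $F\in\cL_1(a)$ with $a\le\la_*$, then
$\mu_n\sim(1/a+av/2)\log n$.
\end{itemize}
\end{theo}

Part (i) covers every $F\in\cL^-_\alpha$ with $\alpha>1$. Since
$1/a+av/2>\sqrt{2v}$ for $a<\la_*$, its threshold cannot be lowered.

\begin{theo}\label{three}
Let $d\ge3$.
\begin{itemize}
\item[(i)] If $F\in\cL_\alpha(a)$ with $1<\alpha<\as$, and
$\beta=\alpha/(\alpha-1)$, then
\[
\mu_n\sim\Big(\sum_{k\ge0}\sum_xp_k(x)^\beta\Big)^{1/\beta}
(a^{-1}\log n)^{1/\alpha}.
\]
\item[(ii)] If $F\in\cL_\as(a)$, then
$\mu_n\sim(V\log\log n)^{\frac d{d+2}}(a^{-1}\log n)^{\frac2{d+2}}$.
\item[(iii)] If $I=\int_0^\infty\Lambda(u)u^{-1-\bs}\,du$ is finite, as it is
for $F\in\cL_\alpha^-$ with $\alpha>\as$, then
\[
\mu_n\sim(\beta_*^2VI)^{\frac d{d+2}}(\as\log n)^{\frac2{d+2}} .
\]
\end{itemize}
\end{theo}

For heavier tails the matrix $\cP$ disappears from the leading term.

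\begin{theo}\label{heavy}
(i) Let $F\in\cL_\alpha(a)$, with $0<\alpha<1$ and $d\ge2$, or with $\alpha=1$
and $d\ge3$. Then $\mu_n\sim(a^{-1}\log n)^{1/\alpha}$.

(ii) Let $\bar F$ be regularly varying of index $-\alpha<-1$. If $d=1$, assume
also that $x^4\bar F(x)\to\infty$. Then $n\bar F(\mu_n)\to1-1/\alpha$.
\end{theo}

Outside these hypotheses we determine only the order. One such case is $d=1$
with $x^4\bar F(x)$ tending to a positive finite limit.

Entropic repulsion was first understood in equilibrium; for the Gaussian free
field see Bolthausen, Deuschel and Zeitouni (1995) and Bolthausen, Deuschel and
Giacomin (2001). The dynamic exponent $1/4$ in $d=1$ goes back to Lipowsky
(1985). Dunlop, Ferrari and Fontes (2002) established it, up to a logarithm,
for a related interface. Fontes, Vachkovskaia and Yambartsev (2004) extended
the bounds of FFNV in $d\ge3$ to random walls. The closest sharp results are
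those of Deuschel and Nishikawa (2007) on the reflected Ginzburg--Landau
dynamics. They found the orders $\log t$ for $d=2$ and $\sqrt{\log t}$ for
$d\ge3$, and the leading coefficient for a quadratic potential; see also
Nishikawa (2012). For Gaussian noise, the leading terms in Theorems \ref{two}
and \ref{three} are the discrete-time counterparts of theirs. Their method
relies on the Gibbs measure of the dynamics, a tool that is not available for a
general noise.

With a noise that does not depend on time, the recursion for $W_n$ describes
the odometer of the divisible sandpile. Bou-Rabee, Peres and Sava-Huss (2026)
represented that odometer as the value of an optimal stopping problem.
Bou-Rabee and Panagiotis (2026) used the representation to obtain growth rates
and, in low dimensions, convergence to a Brownian stopping value. Lemma
\ref{stop} below is the same representation in our setting, and Theorem
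\ref{one} is an analogue of that convergence.

Our strategy is to look at the free harness along a single random walk path.
Let $(S_k)$ be the walk with matrix $\cP$ and $S_0=0$, independent of the
noise. For a given horizon $n$ put
\[
X_k=-Y_{n-k}(S_k)\quad(0\le k\le n),\qquad M_n=\max_{0\le k\le n}X_k .
\]
Note that $X_n=0$. A \emph{rule} is a random time $\tau\in\{0,\dots,n\}$ such
that $\{\tau\le k\}$ is determined by $S_0,\dots,S_k$ and the whole noise. The
next two lemmas are the basis of the upper and the lower bounds, respectively.

\begin{lm}\label{stop}
$\mu_n=\max_\tau\E X_\tau$, the maximum being over all rules. In particular
$\mu_n\le\E M_n$.
\end{lm}

\begin{lm}\label{block}
Let $1\le L\le n$, $h>0$ and $q=\P(M_L\ge h)$. Then $q\ge\P(Y_L(0)\ge h)$, and
\[
\mu_n\ge qh+(1-q)\mu_{n-L},\qquad
\mu_n\ge h\big(1-(1-q)^{\lfloor n/L\rfloor}\big).
\]
\end{lm}

The lemmas are proved in Section \ref{s2}, Theorem \ref{order} in Sections
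\ref{s3} and \ref{s4}, and the other theorems in Sections \ref{s5}--\ref{s7}.

We end with two remarks. By induction in \eqref{def}, $W_n(0)$ and
$\cP W_{n-1}(0)$ are $p_{n-t}(x)$-Lipschitz functions of $\eps_t(x)$. The
Efron--Stein inequality then gives
\begin{equation}\label{var}
\Var W_n(0)\le\sigma^2s(n),\qquad \Var\cP W_{n-1}(0)\le\sigma^2s(n).
\end{equation}
For $d\ge2$ and $\sigma<\infty$, Theorem \ref{order} therefore implies that
$W_n(0)/\mu_n\to1$ in $L^2$. Also, the two other wall dynamics $W'$ and $W''$
considered by FFNV dominate $W$, so they satisfy all our lower bounds.

\section{Stopping rules and random walk estimates}\label{s2}

Reverse time by setting $\xi(r,x)=-\eps_{n-r}(x)$ for $0\le r<n$. These
variables are i.i.d.\ with law $F$, and
\begin{equation}\label{X}
X_k=\sum_{r=k}^{n-1}\sum_xp_{r-k}(x-S_k)\,\xi(r,x).
\end{equation}
Given $S$, the variable $X_k$ has the law of $Y_{n-k}(0)$.

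\begin{proof}[Proof of Lemma \ref{stop}]
By \eqref{def}, $Z_t=W_t-Y_t$ satisfies $Z_0=-Y_0$ and
$Z_t=\max(-Y_t,\cP Z_{t-1})$. This is the backward induction for stopping the
walk with reward $X_k$ when the noise is fixed. Hence
\begin{equation}\label{snell}
W_n(0)-Y_n(0)=\max_\tau\E[X_\tau\mid\xi],
\end{equation}
and the first $k$ with $W_{n-k}(S_k)=0$ is optimal. Now take expectations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
The bound on $q$ comes from the term $k=0$ of the maximum. For $k<L$ let $X_k'$
be the part of \eqref{X} with $r<L$; this is the reward process for horizon
$L$. Stop at the first $k<L$ with $X'_k\ge h$. There is such a $k$ with
probability $q$. Given $S$ and the variables $\xi(r,\cdot)$, $r<L$, each
$X_k-X_k'$ has mean zero. Thus $\E[X_\tau;\tau<L]\ge qh$.

If there is no such $k$, continue with the optimal rule for horizon $n-L$,
noise $\xi(L+\cdot,S_L+\cdot)$ and walk $S_{L+\cdot}-S_L$. These are
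independent of the event that no such $k$ exists, so we gain a further
$(1-q)\mu_{n-L}$. The last inequality follows by iteration.
\end{proof}

For an odd function $f$, let $\mu_n[f]$ be the mean height when the noise is
$f(\eps)$.

\begin{lm}\label{comp}
Let $f,g$ be odd, with $|f(x)|,|g(x)|\le|x|$. Then $\mu_n[f]\le\mu_n$ and
$\mu_n[f+g]\le\mu_n[f]+\mu_n[g]$. For a fixed rule $\tau$, replacing $\xi$ by
$f(\xi)$ in \eqref{X} changes $\E X_\tau$ by at most $n\E|\eps-f(\eps)|$.
\end{lm}

\begin{proof}
The right side of \eqref{snell} is a maximum of linear functions of $\xi$, so
it is subadditive and convex. Its average over the signs of the $\xi(r,x)$ is
even and convex in each coordinate, hence nondecreasing in each $|\xi(r,x)|$.
This proves the first two claims. The Markov property of $S$ gives
$\E X_\tau=\E\sum_{r=\tau}^{n-1}\xi(r,S_r)$, and likewise for $f(\xi)$. This
proves the third.
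\end{proof}

Let $\eps^b=\max(-b,\min(\eps,b))$ be the noise \emph{clipped} at $b$, and
$\mu_n^b$ the corresponding mean height. With $G(x)=\E(\eps-x)^+$, the lemma
yields
\begin{equation}\label{clip}
\mu_n^b\le\mu_n\le\mu_n^b+2nG(b).
\end{equation}
Also, $e^{\la M_n}\le\sum_ke^{\la X_k}$ and Jensen's inequality give, for
$\la>0$,
\begin{equation}\label{chern}
\mu_n\le\frac{\log(n+1)+K_n(\la)}{\la},\qquad
K_n(\la):=\log\E e^{\la Y_n(0)}=\sum_{k<n}\sum_x\Lambda(\la p_k(x)).
\end{equation}

We now collect facts about the walk. Let $\|\cdot\|$ be the norm of
$\ell^2(\Z^d)$ and $|\cdot|$ the maximum norm of $\R^d$. The law $p_k$ is
carried by a coset $\LL_k$ of $\LL$. We use the local central limit theorem in
the following forms (Spitzer (1976); Lawler and Limic (2010), Chapter 2):
\begin{align}
p_k(x)&=k^{-d/2}\big(Ae^{-x\cdot\Sigma^{-1}x/2k}+o(1)\big)
 \quad\text{uniformly in }x\in\LL_k,\label{lclt}\\
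\|p_k\|^2&=A(2k)^{-d/2}(1+O(1/k)),\label{ltwo}\\
\|p_k-p_k(\cdot-y)\|^2&\le C|y|^2k^{-1-d/2}\quad\text{for }y\in\LL.\label{grad}
\end{align}
The left sides of \eqref{ltwo} and \eqref{grad} equal $\tilde p_k(0)$ and
$2(\tilde p_k(0)-\tilde p_k(y))$, where $\tilde p_k$ is the law of the
difference of two independent copies of $S_k$, a symmetric aperiodic walk on
$\LL$. By \eqref{ltwo}, $s(n)\sim A\sqrt{2n}$ for $d=1$, and
$s(n)=\frac A2\log n+O(1)$ for $d=2$.

Let $1=w_1\ge w_2\ge\cdots$ be the positive numbers $p_k(x)$, $k\ge0$,
$x\in\Z^d$, listed with multiplicity. We call them the \emph{weights}.

\begin{lm}\label{weights}
$w_i\sim(V/i)^{1/\bs}$ as $i\to\infty$.
\end{lm}

\begin{proof}
We show that the number of pairs $(k,x)$ with $p_k(x)>u$ is
$(V+o(1))u^{-\bs}$ as $u\to0$. Such pairs have $k\le Cu^{-2/d}$. Each $k$
contributes at most $1/u$ of them, so the times $k\le\delta u^{-2/d}$
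contribute at most $(\delta+o(1))u^{-\bs}$. For the other times use
\eqref{lclt}, scaling $k$ by $u^{-2/d}$ and $x$ by $u^{-1/d}$. On letting
$\delta\to0$, we see that $u^{\bs}$ times the count tends to $1/\rho$ times the
volume of $\{(t,x):At^{-d/2}e^{-x\cdot\Sigma^{-1}x/2t}>1\}$. With $\omega_d$
the volume of the Euclidean unit ball, this limit is
\[
\frac{\omega_d\,d^{d/2}\sqrt{\det\Sigma}}{\rho}
\int_0^{A^{2/d}}\big(t\log(A^{2/d}/t)\big)^{d/2}\,dt=V.\qedhere
\]
\end{proof}

For $k\le l$, the squares of the coefficients of $X_k-X_l$ in \eqref{X} add up
to
\begin{equation}\label{dist}
s(m)+\sum_{0\le j<n-l}\|p_{j+m}-p_j(\cdot-y)\|^2,
\end{equation}
where $m=l-k$ and $y=S_l-S_k$.

\begin{lm}\label{incr}
Let $m\ge0$, $y\in\LL_m$ and $\Delta=\max(1,m,|y|^2)$. Then \eqref{dist} is at
most $C\sqrt\Delta$ if $d=1$, and at most $A\log\Delta+C$ if $d=2$.
\end{lm}

\begin{proof}
As the $p_j$ are nonnegative, $s(m)$ and the terms with $j<\Delta$ add up to at
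most $s(m+\Delta)+s(\Delta)$. For $j\ge\Delta$ write
$p_{j+m}=\E p_j(\cdot-S_m)$. Jensen's inequality and \eqref{grad} bound the
$j$-th term by $C\Delta j^{-1-d/2}$, and these bounds add up to at most
$C\Delta^{1-d/2}$.
\end{proof}

\section{Lower bounds for an arbitrary noise}\label{s3}

From now on $\ell=\log n$. In this section and the next, constants depend only
on $\cP$, except in the proof of Corollary \ref{cor}. Put $b=Q(\ell)$. Since
$1-(1-q)^n\asymp\min(1,nq)$,
\begin{equation}\label{mn}
m_n\asymp\int_0^\infty\min\big(1,n\P(|\eps|>x)\big)\,dx=b+2nG(b).
\end{equation}
Let $t_j=2^{-j}\ell$ for $0\le j\le J$, where $1\le t_J<2$, and define
\[
D=\Big(\sum_{j=0}^Jt_j\big(Q(t_j)/t_j\big)^{\bs}\Big)^{1/\bs}.
\]
The term $j=0$ equals $(\ell^{-1/\as}b)^{\bs}$. As $Q$ is nondecreasing, the
$j$-th term is, up to constants, at least the integral of $(Q(t)/t)^{\bs}$ over
$[t_j/2,t_j]$ and at most its integral over $[t_j,2t_j]$. Therefore
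\begin{equation}\label{D}
\ell^{1/\as}D\asymp b+\Gamma_n .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{order}]
We treat the terms of $\Theta_n$ one at a time.

\emph{The term $m_n$.} As in Section 3 of FFNV, \eqref{def} and the convexity
of $G$ give
\begin{equation}\label{drift}
\mu_k-\mu_{k-1}=\E G(\cP W_{k-1}(0))\ge G(\mu_{k-1}).
\end{equation}
Hence $\mu_n\ge nG(\mu_n)$ and $m_n\le\mu_n+2nG(\mu_n)\le3\mu_n$. By
\eqref{mn}, $b\le C\mu_n$. Since $\sigma_n\le b$ and $\Gamma_n\le C\ell b$, we
may now assume that $b>0$ and that $n$ is larger than a constant. With
$L=\lfloor\sqrt n\rfloor$, Lemma \ref{block} then shows that
\begin{equation}\label{crit}
\P(Y_L(0)\ge h)\ge\tfrac12n^{-1/4}\quad\text{implies}\quad\mu_n\ge h/2 .
\end{equation}

\emph{The term $\Gamma_n$.} Let $\delta_j=Q(t_j)-Q(t_{j+1})$ for $j<J$, let
$\delta_J=Q(t_J)$, and define $\tilde D$ by
$\tilde D^{\bs}=\sum_jt_j(\delta_j/t_j)^{\bs}$. From
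\[
t_j^{-1/\as}Q(t_j)=\sum_{i\ge j}2^{-(i-j)/\as}\,t_i^{-1/\as}\delta_i
\]
and Minkowski's inequality we get $D\le C\tilde D$. Put
\[
k_j=\Big\lfloor\frac\ell8\Big(\frac{\delta_j}{t_j\tilde D}\Big)^{\bs}\Big\rfloor,
\qquad\text{so that}\qquad\sum_jk_jt_j\le\frac\ell8 .
\]
The weights $w_i$ with $i\le\ell$ exceed $c/\ell$, so by \eqref{lclt} they all
occur in $Y_L(0)$. Consider the event that, for every $j$, the noise variables
with weights $w_1,\dots,w_{k_j}$ are at least $Q(t_j)$. For $t\ge1$ we have
$\P(\eps\ge Q(t))\ge e^{-t}/2\ge e^{-2t}$, so the event has probability at
least $n^{-1/4}$. On it, the variable with weight $w_i$ is at least
$\sum_{j:k_j\ge i}\delta_j$, for each $i\le\max_jk_j$. By Lemma \ref{weights},
these variables contribute to $Y_L(0)$ at least
\[
\sum_j\delta_j(w_1+\dots+w_{k_j})\ge c\sum_j\delta_jk_j^{1/\as}
\ge c\big((\ell/8)^{1/\as}\tilde D-b\big).
\]
Here we used $\lfloor x\rfloor^{1/\as}\ge x^{1/\as}-1$, $\bs/\as=\bs-1$ and
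$\sum_j\delta_j=b$. The rest of $Y_L(0)$ is symmetric and independent of the
event. So \eqref{crit} and \eqref{D} give $\Gamma_n\le C(\mu_n+b)\le C\mu_n$.

\emph{The terms with $\sigma_n$.} By \eqref{clip} we may use the noise
$\eps^b$, whose variance is $\sigma_n^2$. If $Z$ is a sum of independent
symmetric variables bounded by $C(\E Z^2)^{1/2}$, then
$\E Z^4\le(3+C^2)(\E Z^2)^2$. The Paley--Zygmund inequality then gives
\begin{equation}\label{pz}
\P\big(Z\ge\tfrac12(\E Z^2)^{1/2}\big)\ge c .
\end{equation}
For $d=1$ we may assume $b\le\sigma_nn^{1/4}$. Then \eqref{pz} applies to
$Y_n(0)$, and Lemma \ref{block} with a single block gives
$\mu_n\ge c\sigma_nn^{1/4}$.

For $d=2$ we may assume $b\le\sigma_n\ell$. For each $i$ with
$\ell\le2^i\le L/2$, let $Z_i$ be the part of $Y_L(0)$ with weights $p_k(x)$,
$2^i\le k<2^{i+1}$. There are at least $c\ell$ such $i$. The $Z_i$ are
independent, have variance of order $\sigma_n^2$, and have summands bounded by
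$Cb/\ell\le C\sigma_n$. Select $\lfloor\delta\ell\rfloor$ of them, with
$\delta$ a small constant. By \eqref{pz}, all the selected ones exceed
$c\sigma_n$ with probability at least $n^{-1/4}$. The rest of $Y_L(0)$ is again
symmetric and independent, so \eqref{crit} gives $\mu_n\ge c\sigma_n\ell$.
\end{proof}

\section{Upper bounds for an arbitrary noise}\label{s4}

In dimension one we need a modulus of continuity for the rewards. In higher
dimensions we need an exponential moment bound, which extends Lemma 4.3 of FFNV
to all noises.

\begin{lm}\label{chain}
Let $d=1$, and let the noise be bounded by some number $b$ and have variance
$\sigma^2$. For $n\ge3$, $1\le N\le n$ and $k_j=\lfloor jn/N\rfloor$,
\[
\E\max_{1\le j\le N}\ \max_{k_{j-1}\le k\le k_j}|X_k-X_{k_j}|
\le C\big(b+\sigma n^{1/5}+N^{-1/8}\sigma n^{1/4}\big).
\]
\end{lm}

\begin{proof}
Let $L=\lceil\sqrt n\rceil$. Split \eqref{X} as $X_k=X_k'+X_k''$, according to
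whether $r-k<L$ or $r-k\ge L$. Take $\la=\ell/(10(b+\sigma n^{1/5}))$. Since
$\Lambda(u)\le\sigma^2u^2e^{ub}$ for $u\ge0$,
\[
K_L(\la)\le\sigma^2\la^2n^{1/10}s(L)\le C\ell^2n^{-1/20}\le C .
\]
The argument for \eqref{chern}, applied to $\pm X'_k$, gives
$\E\max_k|X'_k|\le C(b+\sigma n^{1/5})$.

Let $k<l$ and $\Delta=\max(l-k,|S_l-S_k|^2)$. Given $S$, the coefficients of
$X_k''-X_l''$ are bounded by $Cn^{-1/4}$. Their squares add up to at most
$C\sqrt\Delta$: use Lemma \ref{incr} for $r\ge l+L$, and \eqref{ltwo} for
$k+L\le r<l+L$. Put $B=b+\sigma n^{1/4}$. Rosenthal's inequality and
$\E\Delta^2\le C(l-k)^2$ give
\[
\E|X''_k-X''_l|^8
\le C\,\E\big[\sigma^8\Delta^2+\sigma^2b^6n^{-3/2}\sqrt\Delta\big]
\le CB^8\Big(\frac{l-k}n\Big)^2 .
\]
By dyadic chaining, the $L^8$ norm of
$\max_{k_{j-1}\le k\le k_j}|X''_k-X''_{k_j}|$ is at most
\[
C\sum_{i\ge0:\,2^i\le2n/N}\Big(\frac n{N2^i}\Big)^{1/8}
B\Big(\frac{2^i}n\Big)^{1/4}\le CBN^{-1/4}.
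\]
Taking the maximum over $j$ costs a factor $N^{1/8}$.
\end{proof}

\begin{lm}\label{mgf}
Let $d\ge2$. For the noise clipped at $b=Q(\ell)$ and all $\la>0$,
\[
K_n(\la)\le C(\la D)^{\bs}+C\la^2\sigma_n^2\,\ell\,\mathbf 1_{\{d=2\}} .
\]
\end{lm}

\begin{proof}
Realize $|\eps^b|$ as $Q(T\wedge\ell)$, with $T$ exponential of mean one. Put
$c_j=Q(t_j)/t_j$, so that $c_j\le D$, and let
$\psi(u)=\sum_jt_j(uc_j-1/8)^+$. The smallest $t_j$ that is at least
$T\wedge\ell$ satisfies $t_j\le2(T+1)$ and $|\eps^b|\le t_jc_j$. Hence, for
$u>0$, we have $u|\eps^b|\le\psi(u)+y$, where
\[
y:=\min\big(u|\eps^b|,(T+1)/4\big)\le2(T+1)(uD\wedge1).
\]
Since $\cosh(\psi+y)\le e^\psi(1+y^2+y^4e^y)$, it follows that
\begin{equation}\label{Lam}
\log\E e^{u\eps^b}\le\psi(u)+\E y^2+C(uD\wedge1)^4 .
\end{equation}
By Lemma \ref{weights}, every nondecreasing $f\ge0$ satisfies
\begin{equation}\label{sumint}
\sum_if(\la w_i)\le\int_0^\infty f(C\la x^{-1/\bs})\,dx
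=C'\la^{\bs}\int_0^\infty f(u)u^{-1-\bs}\,du .
\end{equation}
The last integral is finite for $f(u)=(u-1/8)^+$ and for $f(u)=(u\wedge1)^4$.
So the first and third terms of \eqref{Lam} contribute at most
$C(\la D)^{\bs}$ to $K_n(\la)$. For $d\ge3$ the second term does too, because
$\E y^2\le C(uD\wedge1)^2$ and $\bs<2$. For $d=2$ use $\E y^2\le u^2\sigma_n^2$
and $s(n)\le C\ell$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{order}]
By \eqref{clip} and \eqref{mn} it suffices to bound $\mu_n^b$ for $b=Q(\ell)$,
and we may assume $b>0$. For $d=1$, Lemma \ref{stop} and Lemma \ref{chain} with
$N=1$ give $\mu_n^b\le C(b+\sigma_nn^{1/4})$. For $d\ge2$ take
$1/\la=\ell^{-1/\bs}D+\sigma_n\mathbf 1_{\{d=2\}}$. Lemma \ref{mgf} gives
$K_n(\la)\le C\ell$, so $\mu_n^b\le C\ell/\la$ by \eqref{chern}. Now use
\eqref{D}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\sigma_n\uparrow\sigma>0$ and $cQ(\ell)\le m_n\le x+2nG(x)$ for all
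$x\ge0$. Thus $m_n=O(n^{1/4})$ if and only if $\bar F(x)=O(x^{-4})$, and
$m_n=O(\ell)$ if and only if $F\in\cL^-_1$. In both cases $\sigma<\infty$. In
the second $Q(t)=O(t)$, so $\Gamma_n=O(\ell)$. This proves (i) and (ii).

If $F\in\cL_\alpha$, or if the noise is bounded and $\alpha=\infty$, then
$Q(t)\asymp t^{1/\alpha}$ for large $t$ and $m_n\asymp\ell^{1/\alpha}$. The
integral in $\Gamma_n$ is of order $\ell^{1-\bs+\bs/\alpha}$, $\log\ell$ or
$1$, for $\alpha<\as$, $\alpha=\as$ or $\alpha>\as$ respectively. This gives
(iii) and (iv).
\end{proof}

\section{Asymptotics in dimension one}\label{s5}

Let $\phi_t$ be the centered normal density of variance $t$, and let $\zeta$ be
white noise on $[0,1]\times\R$. Let $U$ be the continuous version of
\[
U(t,x)=\int_t^1\!\!\int_\R\phi_{r-t}(y-x)\,\zeta(dr\,dy),
\]
the time-reversed solution of the additive stochastic heat equation. It
satisfies the standard bound
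\begin{equation}\label{she}
\E|U(t,x)-U(t',x')|^2\le C(|t-t'|^{1/2}+|x-x'|).
\end{equation}
Let $(B_t)$ be an independent standard Brownian motion, and define
\begin{equation}\label{kappa}
\kappa=\pi^{1/4}\vartheta,\qquad\vartheta=\sup_\tau\E U(\tau,B_\tau).
\end{equation}
Here $\tau\le1$ ranges over the stopping times of the filtration generated by
$(B_t)$ and the whole field $U$.

\begin{proof}[Proof of Theorem \ref{one}]
Put $c_n=\pi^{1/4}\sigma\sqrt{s(n)}$, so that
$c_n^2\sim\sigma^2\rho\sqrt{n/\Sigma}$. We show that $\mu_n/c_n\to\vartheta$ by
reducing both stopping problems to finitely many variables.

\emph{Time.} Let $\mu_{n,N}$ be the best value of $\E X_\tau$ among rules that
stop only at the times $k_j=\lfloor jn/N\rfloor$. Let $\vartheta_N$ be the
analogue of $\vartheta$ for the times $j/N$. Rounding a rule up to the next
$k_j$ gives another rule. Clip the noise at $\delta n^{1/4}$. By Lemma
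\ref{comp}, this changes the value of any rule by at most
$2nG(\delta n^{1/4})=o(n^{1/4})$. Applying Lemma \ref{chain} and letting
$\delta\to0$, we obtain
\[
\limsup_n|\mu_n-\mu_{n,N}|/c_n\le CN^{-1/8}.
\]
By \eqref{she}, $\E|U(t,B_t)-U(t',B_{t'})|^8\le C|t-t'|^2$. The same chaining
therefore gives $\vartheta<\infty$ and $|\vartheta-\vartheta_N|\le CN^{-1/8}$.
It remains to prove that $\mu_{n,N}/c_n\to\vartheta_N$ for fixed $N$.

\emph{Space.} Fix an integer $m$. For $|i|\le m^2$ let $x_{j,i}$ be a point of
$\LL_{k_j}$ nearest to $\sqrt{\Sigma n}\,i/m$, and put
$a_{j,i}=-Y_{n-k_j}(x_{j,i})/c_n$. Replace the reward $X_{k_j}/c_n$ by
$g_j(S_{k_j}/\sqrt{\Sigma n})$, where
\[
g_j(x)=\sum_{|i|\le m^2}(1-|mx-i|)^+a_{j,i}.
\]
The value changes by at most the sum over $j$ of the mean absolute errors. On
the event $|S_{k_j}|\le m\sqrt{\Sigma n}$, Lemma \ref{incr} at equal times
bounds the mean error given $S$ by $Cm^{-1/2}+o(1)$. The complement has
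probability at most $m^{-2}$, and there the mean error given $S$ is bounded. So
the value changes by at most $CNm^{-1/2}+o(1)$. By \eqref{she}, the same holds
for $\vartheta_N$, with $U(j/N,i/m)$ in place of $a_{j,i}$.

\emph{The limit.} For a deterministic array $a=(a_{j,i})$, let $\Phi_n(a)$ and
$\Phi(a)$ be the optimal values with rewards $g_j$, for the rescaled walk and
for Brownian motion. Both are $1$-Lipschitz in the maximum norm of $a$. The
$g_j$ are bounded and Lipschitz, and so are the value functions in the $N$
steps of the backward induction. The central limit theorem, applied at each
step, gives $\Phi_n(a)\to\Phi(a)$.

The random array $(a_{j,i})$ is linear in i.i.d.\ variables of finite variance,
with coefficients at most $1/c_n\to0$. By \eqref{lclt} and Riemann summation,
\[
\E a_{j,i}a_{j',i'}\to\int_{t\vee t'}^1\phi_{2r-t-t'}\Big(\frac{i-i'}m\Big)\,dr,
\qquad t=\frac jN,\quad t'=\frac{j'}N .
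\]
(The first $\delta n$ time steps of the sum contribute $O(\sqrt\delta)$.) This
is the covariance of $U$. By Lindeberg's theorem the array converges in law to
$(U(j/N,i/m))$. It is also bounded in $L^2$, so
$\E\Phi_n(a)\to\E\Phi\big((U(j/N,i/m))_{j,i}\big)$. Let $m\to\infty$ and then
$N\to\infty$. Finally, $\vartheta>0$ by Theorem \ref{order}.
\end{proof}

\section{Asymptotics in dimension two}\label{s6}

Here $d=2$, so $\sigma^2s(n)=v\log n+O(1)$. Constants may depend on the noise.
Put
\[
h_n=\sqrt{2v}\,\big(\log n-\tfrac34\log\log n\big),\qquad
\Psi_{\la,h}=\log\Big(e^{\la h}+\sum_{k<n}e^{\la X_k}\Big).
\]
We first show that the free energy $\E\Psi_{\la,h}$ depends on the noise only
through $\sigma$, up to a bounded error. We then estimate it for Gaussian
noise, and recover $M_n$ from two values of $\la$. The first step is
Lindeberg's method, which was applied to free energies by Chatterjee (2005a)
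and by Carmona and Hu (2006). The error is bounded here because
$\sum_iw_i^3<\infty$, by Lemma \ref{weights}.

\begin{lm}\label{lind}
Let $\la>0$ and $\E|\eps|^3e^{\la|\eps|}<\infty$. If the noise is replaced by a
centered Gaussian one of the same variance, then $\E\Psi_{\la,h}$ changes by at
most a constant independent of $n$ and $h$.
\end{lm}

\begin{proof}
Condition on $S$ and write $X_k=\sum_za_k(z)\xi(z)$, a finite sum. Then
$0\le a_k(z)\le1$ and $\sum_za_k(z)^3\le\sum_iw_i^3$. Let $\langle\cdot\rangle$
be the average over $k\le n$ with masses proportional to $e^{\la X_k}$ for
$k<n$ and to $e^{\la h}$ for $k=n$; note that $a_n\equiv0$. The third
derivative of $\Psi_{\la,h}$ in $\xi(z)$ is $\la^3$ times a third cumulant, so
its modulus is at most $C\langle a(z)^3\rangle$. If $\langle\cdot\rangle_x$
denotes the average with $\xi(z)$ set to $x$, then
\begin{equation}\label{tilt}
e^{-\la|x|}\langle a(z)^3\rangle_0\le\langle a(z)^3\rangle_x
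\le e^{\la|x|}\langle a(z)^3\rangle_0 .
\end{equation}
Let $F'$ be the Gaussian law, and under $\E_t$ let the $\xi(z)$ be i.i.d.\ with
law $tF+(1-t)F'$. Then $\frac d{dt}\E_t\Psi_{\la,h}$ is the sum over $z$ of the
change in the expectation when $\xi(z)$ alone is given the law $F$ rather than
$F'$. Expand to second order about $\xi(z)=0$. The first two moments agree, so
by the upper bound in \eqref{tilt} the change is at most
$C\E_t\langle a(z)^3\rangle_0$ in modulus. By the lower bound this is at most
$C'\E_t\langle a(z)^3\rangle$. The sum over $z$ is at most $C'\sum_iw_i^3$.
\end{proof}

The next lemma is the barrier argument of Bramson (1978). It uses only the mean
sizes of the generations, so we can apply it to a tree built from the path $S$.

\begin{lm}\label{tree}
Consider a random rooted tree of depth $T$ whose $i$-th generation has mean
size at most $C_04^i$. Independently of the tree, give its non-root vertices
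i.i.d.\ normal labels of mean $-2\log4$ and variance $2\log4$. Let $R(u)$ be
the sum of the labels from the root to $u$. Then, for $\gamma>1$,
\[
\E\log\Big(1+(T+1)^{3\gamma/2}\sum_{u\text{ in generation }T}e^{\gamma R(u)}\Big)
\le C(C_0,\gamma).
\]
\end{lm}

\begin{proof}
Let $(R_i)$ be a centered Gaussian walk with step variance $2\log4$ and
$R_0=0$. By a change of measure, the expected sum over generation $i$ of a
function $\varphi\ge0$ of the ancestral path is at most
\begin{equation}\label{many}
C_0\,\E\big[e^{-R_i}\varphi(R_1,\dots,R_i)\big].
\end{equation}
We use the classical ballot estimates (Shi (2015), Appendix A): for $x\ge0$,
\begin{align*}
\P(R_j\le x\text{ for }j\le m)&\le C(1+x)(1+m)^{-1/2},\\
\P(R_j\ge0\text{ for }j\le m,\ R_m\le x)&\le C(1+x)^2(1+m)^{-3/2}.
\end{align*}
Split the path at the time $t$ of its maximum on $[0,m]$ and reverse the first
piece. This gives
\begin{align}
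\P\big(R_j\le x+\tfrac32\log(1+j)\text{ for }j\le m\big)
&\le C\sum_{t=0}^m\frac{(1+x+\log(1+t))^2}{(1+t)^{3/2}(1+m-t)^{1/2}}\notag\\
&\le C(1+x)^2(1+m)^{-1/2}.\label{curved}
\end{align}
For $y\ge0$ let $f(i)=y-\frac32\log\frac{T+1}{T+1-i}$. We claim that, for
$i\le T$ and $x\ge0$,
\begin{equation}\label{ballot}
\P\big(R_j\le f(j)\text{ for }j\le i,\ f(i)-R_i\in[x,x+1]\big)
\le\frac{C(1+y)(1+x)^2}{(1+i)^{3/2}} .
\end{equation}
Indeed, for $j\le i/3$ the event forces $R_j\le y$ and
$R_{i-j}-R_i\le x+1+\frac32\log(1+j)$. These conditions concern the first and
the last third of the steps, and we bound their probabilities by the first
ballot estimate and by \eqref{curved}. Given those steps, the sum of the others
must fall in a prescribed unit interval, which has probability at most
$C(1+i)^{-1/2}$.

The increments of $f$ are bounded. So by \eqref{ballot} at time $i-1$ and the
Gaussian tail of one step, the walk first exceeds $f$ at time $i$ with
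probability at most $C(1+y)i^{-3/2}$. By \eqref{many}, the probability that
some path in the tree exceeds $f$ is at most
\[
C(1+y)\sum_{i=1}^Te^{-f(i)}i^{-3/2}\le C(1+y)e^{-y}.
\]
Next, sum $e^{\gamma(R(u)-f(T))}$ over the $u$ in generation $T$ whose path
does not exceed $f$. By \eqref{many} and \eqref{ballot}, this sum has mean at
most
\[
Ce^{-f(T)}\frac{1+y}{(1+T)^{3/2}}\sum_{x=0}^\infty(1+x)^2e^{-(\gamma-1)x}
\le C(1+y)e^{-y}.
\]
By Markov's inequality, $(T+1)^{3\gamma/2}\sum_ue^{\gamma R(u)}$ therefore
exceeds $e^{\gamma y}$ with probability at most $C(1+y)e^{-y}$. Integrate over
$y$.
\end{proof}

\begin{lm}\label{gauss}
For Gaussian noise, $\E M_n\ge h_n-C$, and $\E\Psi_{\la,h_n}\le\la h_n+C_\la$
for each $\la>\la_*$.
\end{lm}

\begin{proof}
We use the Sudakov--Fernique inequality in the following form (see the proof in
Chatterjee (2005b)). If two Gaussian vectors $X,Z$ have the same means and
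$\Var(X_k-X_l)\le\Var(Z_k-Z_l)$ for all $k,l$, then
$\E\log\sum_ke^{\la X_k}\le\E\log\sum_ke^{\la Z_k}$ for $\la>0$, and
$\E\max X_k\le\E\max Z_k$. We apply it given $S$.

\emph{Lower bound.} Let $k<l\le n/2$ and $m=l-k$. Keep only the terms $j<m$ in
\eqref{dist}. Each is at least $\|p_j\|^2-C/m$, so
\[
\Var(X_k-X_l\mid S)\ge2\sigma^2s(m)-C\ge2v\log m-C .
\]
Let $(\varphi_i)_{0\le i<N}$ be centered Gaussian with covariance
\[
\int_1^N\Big(1-\frac{|i-j|}t\Big)^+\frac{dt}t=\log\frac N{|i-j|\vee1}+O(1).
\]
By Theorem 1.2 of Ding, Roy and Zeitouni (2017), a centered Gaussian field on
$\{0,\dots,N-1\}$ whose covariance has the form on the right has expected
maximum $\sqrt2(\log N-\frac34\log\log N)+O(1)$. Fix a large integer $r$ and
take $N=\lfloor n/(2r)\rfloor$. The increments of $(X_{ri})_{i<N}$ have larger
variances than those of $\sqrt v\,\varphi$. Hence $\E M_n\ge h_N-C\ge h_n-C'$.

\emph{Upper bound.} A box of level $j\in\Z$ is a cell of the grid in
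$\R\times\R^2$ generated by $[0,4^j)\times[0,2^j)^2$. Let
$j_1=\lceil\log_4n\rceil$, let $j_0$ be a large fixed integer, and put
$T=j_0+j_1$. For $1\le i\le T$, let generation $i$ consist of the boxes of
level $j_1-i$ that contain a point $(k,S_k)$ with $k<n$. Ordered by inclusion,
and with a root added, they form a tree. Its last generation is in bijection
with $\{0,\dots,n-1\}$. By Doob's inequality, in a time interval of length
$4^j\ge1$ the path meets on average at most $C$ boxes of level $j$. At a
negative level it meets $n$ boxes in all. So generation $i$ has mean size at
most $C4^i$.

Give the boxes independent centered normal labels of variance $v\log4$. For
$k<n$ let $Z_k$ be the sum of the labels of the $T$ boxes containing $(k,S_k)$.
Let $k\ne l$ and $\Delta=\max(|k-l|,|S_k-S_l|^2)$. The two points lie in
different boxes of level $j$ whenever $4^j\le\Delta$, so
\[
\Var(Z_k-Z_l\mid S)\ge2v\big(\log(\Delta\wedge n)+j_0\log4\big).
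\]
On the other hand, $\Var(X_k-X_l\mid S)$ is at most $2v\log\Delta+C$ by Lemma
\ref{incr}. It is also at most $2\sigma^2s(n)$, since the covariances are
nonnegative. For large $j_0$, the variances of the $Z_k$ and of their
increments thus dominate those of the $X_k$. After appending the constant
coordinate $h_n$ to both vectors, we get
\[
\E\Psi_{\la,h_n}\le\la h_n+\E\log\Big(1+\sum_{k<n}e^{\la(Z_k-h_n)}\Big).
\]
Finally, $R(k)=\la_*Z_k-2T\log4$ is as in Lemma \ref{tree}, and
$\la_*(Z_k-h_n)=R(k)+\frac32\log(T+1)+O(1)$. Apply that lemma with
$\gamma=\la/\la_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(i)]
Choose $\la_2>\la_1>\la_*$ with $\E|\eps|^3e^{\la_2|\eps|}<\infty$. Since
$\Psi_{\la,0}\ge\la M_n$, Lemmas \ref{lind} and \ref{gauss} give, for our
noise,
\[
\E\Psi_{\la_1,0}\le\E\Psi_{\la_1,h_n}\le\la_1h_n+C,\qquad
\E\Psi_{\la_2,0}\ge\la_2h_n-C .
\]
The first bound implies $\E(M_n-h_n)^+\le C$, so $\mu_n\le h_n+C$ by Lemma
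\ref{stop}. Moreover $\Psi_{\la_2,0}-\Psi_{\la_1,0}\le(\la_2-\la_1)M_n$, so
$\E M_n\ge h_n-C$. Therefore $\E|M_n-h_n|\le C$, and there is a constant $C_1$
with $\P(M_n\ge h_n-C_1)\ge1/2$.

Now apply the first inequality for $\mu_n$ in Lemma \ref{block}, with
$L=\lceil n/2\rceil$ and $h=h_L-C_1$. The differences $h_n-h_L$ and
$h_n-h_{n-L}$ are bounded. So $e_n=(h_n-\mu_n)^+$ satisfies
$e_n\le C+\frac12e_{\lfloor n/2\rfloor}$ for large $n$, and is bounded.
\end{proof}

In part (ii) the walk waits until a single large noise value falls on a high
point of the field. We count the high points by the multiscale second moment
method, in the form described by Kistler (2015).

\begin{proof}[Proof of Theorem \ref{two}(ii)]
Let $0<\la<a$. On $[0,\la]$ we have $\Lambda(u)\le\sigma^2u^2/2+Cu^4$, so
$K_n(\la)\le\la^2v\ell/2+C$. The upper bound follows from \eqref{chern} on
letting $\la\uparrow a$.

For the lower bound put $\theta=\la^2v/2$, so that $\theta<1$, and fix an
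integer $N\ge3$. Let $B=\lfloor n^{1/(N+2)}\rfloor$. We work with horizon
$L=2B^N$ and condition on $S$. Let $\mathcal K$ be the set of the $B^{N-1}$
multiples of $B$ in $[0,B^N)$. For $k\in\mathcal K$ split \eqref{X} as
$X_k=\sum_{j=0}^{N-1}U_{k,j}$. Here $U_{k,0}$ collects the terms with $r-k<B$,
$U_{k,N-1}$ those with $r-k\ge B^{N-1}$, and any other $U_{k,j}$ those with
$B^j\le r-k<B^{j+1}$. For each $k$ these variables are independent, and their
laws do not depend on $S$.

For $j\ge1$ the weights involved tend to zero, so
$\log\E e^{uU_{k,j}}=(u^2v/2+o(1))\log B$ for every real $u$, uniformly in $k$.
By the G\"artner--Ellis theorem,
\[
\P(U_{k,j}\ge\la v\log B)=B^{-\theta+o(1)}.
\]
Let $E_k$ be the event that $U_{k,j}\ge\la v\log B$ for all $j\ge1$. Let $Z$ be
the number of $k\in\mathcal K$ for which it occurs. Then
$\E Z=B^{(N-1)(1-\theta)+o(1)}$. If $B^i\le l-k<B^{i+1}$, the variables
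$U_{k,1},\dots,U_{k,i-1}$ involve only times $r<l$, so they are independent of
$E_l$. Given $l$, there are at most $B^i$ such $k$. Hence
\[
\E Z^2\le\E Z\Big(1+2\sum_{i=1}^{N-1}B^{i-(i-1)\theta+o(1)}\Big)
\le B^{\theta+o(1)}(\E Z)^2 .
\]
By the Paley--Zygmund inequality, $\P(Z\ge\E Z/2)\ge B^{-\theta-o(1)}$.

Let $h'=(N-2)(1-\theta)a^{-1}\log B$. Since $U_{k,0}$ is $\xi(k,S_k)$ plus an
independent symmetric variable,
\[
q':=\P(U_{k,0}\ge h')\ge\bar F(h')/2=B^{-(N-2)(1-\theta)+o(1)}.
\]
Examine the $k\in\mathcal K$ in decreasing order. The event $E_k$ and
everything examined before it depend on times $r\ge k+B$, so $U_{k,0}$ is
independent of them. Thus the probability that $Z\ge\E Z/2$, and yet
$U_{k,0}<h'$ whenever $E_k$ occurs, is at most
$(1-q')^{\E Z/2}\le\exp(-B^{1-\theta+o(1)})$. For large $n$ it follows that
\[
\P\big(M_L\ge(N-1)\la v\log B+h'\big)\ge1/B .
\]
Since $n/L\ge B^2/2$, Lemma \ref{block} gives
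\[
\liminf_n\frac{\mu_n}{\log n}\ge\frac{N-2}{N+2}
\Big(\la v+\frac{1-\la^2v/2}a\Big).
\]
Let $N\to\infty$ and $\la\uparrow a$.
\end{proof}

\section{Higher dimensions and heavy tails}\label{s7}

For $d\ge3$ put $K(\la)=\lim_nK_n(\la)=\sum_i\Lambda(\la w_i)$. The next lemma
shows that \eqref{chern} is asymptotically sharp when $K$ varies regularly.

\begin{lm}\label{ld}
Let $d\ge3$, and let $K$ be finite and regularly varying at infinity with index
$\gamma>1$. Put $\gamma'=\gamma/(\gamma-1)$ and define $\la_n>0$ by
$K(\la_n)=\ell/(\gamma-1)$. Then $\mu_n\sim\gamma'\ell/\la_n$.
\end{lm}

\begin{proof}
The upper bound is \eqref{chern} with $\la=\la_n$. For the lower bound let
$L=\lceil\ell^5\rceil$. For large $n$ we have $\la_n\le\ell$. So for fixed $u$,
by \eqref{lclt} and \eqref{ltwo},
\[
0\le K(u\la_n)-K_L(u\la_n)\le Cu^2\ell^2\sum_{k\ge L}k^{-d/2}\to0 .
\]
Thus $K_L(u\la_n)/\ell\to|u|^\gamma/(\gamma-1)$. The Legendre transform of this
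limit is $|x/\gamma'|^{\gamma'}$, and the G\"artner--Ellis theorem gives, for
$x>0$,
\[
\P(Y_L(0)\ge x\ell/\la_n)=n^{-(x/\gamma')^{\gamma'}+o(1)} .
\]
For $x<\gamma'$ this probability is much larger than $L/n$. Lemma \ref{block}
then gives $\mu_n\ge(x-o(1))\ell/\la_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
In each case we show that $K(\la)\sim c(\la)\la^\gamma/\gamma$ with $c$ slowly
varying. Lemma \ref{ld} then gives
\begin{equation}\label{final}
\mu_n\sim c(\la_n)^{1/\gamma}(\gamma'\ell)^{1/\gamma'} .
\end{equation}
If $F\in\cL_\alpha(a)$ with $\alpha>1$ and $\beta=\alpha/(\alpha-1)$, Laplace's
method gives
\[
\Lambda(u)\sim\sup_{x\ge0}(ux-ax^\alpha)=(a\alpha)^{-\beta/\alpha}u^\beta/\beta
\qquad(u\to\infty).
\]

(i) Here $\beta>\bs$, and $\Lambda(u)\le C(u^\beta+u^{\beta\wedge2})$ for all
$u\ge0$. By Lemma \ref{weights}, $\sum_iw_i^{\beta\wedge2}<\infty$. Dominated
convergence gives $K(\la)\sim\Lambda(\la)\sum_iw_i^\beta$. So $\gamma=\beta$
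and $c=(a\alpha)^{-\beta/\alpha}\sum_iw_i^\beta$.

(ii) Here $\beta=\bs$. For fixed $u_0$, the terms with $\la w_i\le u_0$
contribute $O(\la^\beta)$ to $K(\la)$, by \eqref{sumint}. By Lemma
\ref{weights}, the sum of $w_i^\beta$ over the other terms is asymptotic to
$V\log(\la^\beta)$. Taking $u_0$ large, we get
$K(\la)\sim\Lambda(\la)V\log(\la^\beta)$. So $\gamma=\beta$ and
$c(\la_n)\sim(a\alpha)^{-\beta/\alpha}V\log\ell$.

(iii) Since $I<\infty$ and $\Lambda$ increases on $[0,\infty)$, we have
$\Lambda(\la)=o(\la^{\bs})$. So any fixed number of terms of $K$ can be
ignored. Lemma \ref{weights} and comparison with an integral give
\[
K(\la)\sim\int_0^\infty\Lambda\big(\la(V/x)^{1/\bs}\big)\,dx=\bs VI\la^{\bs}.
\]
So $\gamma=\bs$ and $c=\beta_*^2VI$.

In all three cases \eqref{final} is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heavy}]
(i) Let $x_n=(\ell/a)^{1/\alpha}$ and $0<\delta<1$. Since
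$n\bar F((1-\delta)x_n)\to\infty$, Lemma \ref{block} with $L=1$ gives the lower
bound. For the upper bound clip at $b=(1+\delta)x_n$, so that $nG(b)\to0$, and
take $\la=(1-\delta)ab^{\alpha-1}$. Then
$\la|\eps^b|\le(1-\delta)a|\eps|^\alpha$. Hence, for $0\le u\le\la$,
\[
\log\E e^{u\eps^b}\le u^2\,\E\big[\eps^2e^{(1-\delta)a|\eps|^\alpha}\big]
=C_\delta u^2 .
\]
By \eqref{clip} and \eqref{chern}, $\mu_n\le\log(n+1)/\la+C_\delta\la s(n)+o(1)$.
Here $\ell/\la\le b/(1-\delta)$, and $\la s(n)=o(x_n)$ under either hypothesis.
Let $\delta\to0$.

(ii) Let $H(x)=x+G(x)$, a nondecreasing $1$-Lipschitz function. Define
$\nu_0=0$ and $\nu_k=H(\nu_{k-1})$. By \eqref{drift}, $\mu_n\ge\nu_n$; this is
the generic lower bound of FFNV. We have $\nu_k\to\infty$ and
$\nu_k-\nu_{k-1}\to0$, so $\int_{\nu_{k-1}}^{\nu_k}dx/G(x)\to1$. By Karamata's
theorem,
\[
n\sim\int_0^{\nu_n}\frac{dx}{G(x)}\sim\frac{\nu_n}{\alpha G(\nu_n)}
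\sim\frac{\alpha-1}{\alpha\bar F(\nu_n)} .
\]
(This is the known asymptotics for stopping an i.i.d.\ sequence; see Kennedy
and Kertz (1991).) In particular $\nu_n\asymp b:=Q(\ell)$, and it remains to
show that $\mu_n\le\nu_n+o(b)$.

Fix $0<\delta<1$. Let $\eta=\eps^{b/\delta}-\eps^{\delta b}$, and let $\mu'_k$
be the mean height for the noise $\eta$. By \eqref{clip} and Lemma \ref{comp},
\begin{equation}\label{split}
\mu_n\le\mu_n^{\delta b}+\mu'_n+2nG(b/\delta).
\end{equation}
The last term is at most $C\delta^{\alpha-1}b$ for large $n$.

For the first term we use the uniformity in Theorem \ref{order}. Potter's
bounds give $Q(t)\le Cbe^{-c(\ell-t)}$ for $1\le t\le\ell$, so
$\Gamma_n\le Cb\,\ell^{1/\as-1}=o(b)$. Also $b=n^{1/\alpha+o(1)}$, and
$n^{1/4}=o(b)$ if $d=1$. Finally, $\sigma_n$ is bounded if $\alpha>2$, and
$\sigma_n\le bn^{-1/2+o(1)}$ otherwise. Clipping does not increase $\Gamma_n$
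or $\sigma_n$, so $\mu_n^{\delta b}\le C\delta b+o(b)$.

For the middle term, the function $x\mapsto\E(\eta-x)^+$ is at most $G$ on
$[0,\infty)$. It is Lipschitz there with constant
$\bar F(\delta b)\le C_\delta/n$. Moreover $\E\eta^2\le C_\delta b^2/n$. By the
identity in \eqref{drift} and by \eqref{var}, for $k\le n$,
\[
\mu'_k\le H(\mu'_{k-1})+\frac{C_\delta b}n\sqrt{s(n)/n}\,.
\]
Since $s(n)=o(n)$, induction on $k$ gives $\mu'_n\le\nu_n+o(b)$. Insert the
three bounds in \eqref{split} and let $\delta\to0$.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Bolthausen, E., Deuschel, J.-D., Giacomin, G. (2001). Entropic repulsion and
the maximum of the two-dimensional harmonic crystal. \emph{Ann. Probab.} 29,
1670--1692.

Bolthausen, E., Deuschel, J.-D., Zeitouni, O. (1995). Entropic repulsion of the
lattice free field. \emph{Comm. Math. Phys.} 170, 417--443.

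Bou-Rabee, A., Panagiotis, C. (2026). Quantitative explosion and percolation of
the divisible sandpile. arXiv:2609.02829.

Bou-Rabee, A., Peres, Y., Sava-Huss, E. (2026). Divisible sandpiles via random
walks in random scenery. arXiv:2604.13968.

Bramson, M. (1978). Maximal displacement of branching Brownian motion.
\emph{Comm. Pure Appl. Math.} 31, 531--581.

Carmona, P., Hu, Y. (2006). Universality in Sherrington--Kirkpatrick's spin
glass model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 215--222.

Chatterjee, S. (2005a). A simple invariance theorem. arXiv:math/0508213.

Chatterjee, S. (2005b). An error bound in the Sudakov--Fernique inequality.
arXiv:math/0510424.

Deuschel, J.-D., Nishikawa, T. (2007). The dynamic of entropic repulsion.
\emph{Stochastic Process. Appl.} 117, 575--595.

Ding, J., Roy, R., Zeitouni, O. (2017). Convergence of the centered maximum of
log-correlated Gaussian fields. \emph{Ann. Probab.} 45, 3886--3928;
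arXiv:1503.04588.

Dunlop, F.M., Ferrari, P.A., Fontes, L.R.G. (2002). A dynamic one-dimensional
interface interacting with a wall. \emph{J. Statist. Phys.} 107, 705--727.

Ferrari, P.A., Fontes, L.R.G., Niederhauser, B.M., Vachkovskaia, M. (2004). The
serial harness interacting with a wall. \emph{Stochastic Process. Appl.} 114,
175--190; arXiv:math/0210218.

Fontes, L.R.G., Vachkovskaia, M., Yambartsev, A. (2004). Repulsion of an
evolving surface on walls with random heights. arXiv:math/0405186.

Hammersley, J.M. (1967). Harnesses. \emph{Proc. Fifth Berkeley Symp. Math.
Statist. Probab.}, Vol.~III, 89--117.

Kennedy, D.P., Kertz, R.P. (1991). The asymptotic behavior of the reward
sequence in the optimal stopping of i.i.d.\ random variables. \emph{Ann.
Probab.} 19, 329--341.

Kistler, N. (2015). Derrida's random energy models. In \emph{Correlated Random
Systems: Five Different Methods}, Lecture Notes in Math. 2143, Springer.

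Lawler, G.F., Limic, V. (2010). \emph{Random Walk: A Modern Introduction}.
Cambridge University Press.

Lipowsky, R. (1985). Nonlinear growth of wetting layers. \emph{J. Phys. A} 18,
L585--L590.

Nishikawa, T. (2012). Dynamic entropic repulsion for interacting interfaces.
arXiv:1206.3832.

Shi, Z. (2015). \emph{Branching Random Walks}. Lecture Notes in Math. 2151,
Springer.

Spitzer, F. (1976). \emph{Principles of Random Walk}, 2nd ed. Springer.

\endgroup
\end{document}
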